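\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rem}{\overline{\mathrm{ex}}}

\title{The Complexity of Hypergraph Tur\'an Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
For $k$-uniform hypergraphs $G$ and $F$, write $\ex(G,F)$ for the largest number of edges of $G$ that can be kept without keeping a copy of $F$. We determine the complexity of computing this function for every $k\geq 3$ and every fixed $F$, by showing that it is NP-hard as soon as $F$ has two intersecting edges. This proves a conjecture of Gishboliner, Levanzov and Shapira, who established hardness when $F$ is not $k$-partite and gave a polynomial time algorithm when $F$ is a matching.
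\end{abstract}

\section{Introduction}

In a \textit{deletion problem} the input is a graph or a hypergraph, and the task is to reach a prescribed property by removing as little as possible. When vertices are removed from a graph the picture has long been clear: Lewis and Yannakakis \cite{LY} showed that the problem is NP-hard for every nontrivial hereditary property. The removal of edges is more delicate, since it includes tractable problems such as maximum matching. Yannakakis \cite{Ya} proved hardness for several specific properties and asked for general results.

The basic case is that of one forbidden subgraph. For $k$-uniform hypergraphs ($k$-graphs, for short) $G$ and $F$, let $\ex(G,F)$ be the maximum number of edges in an $F$-free subgraph of $G$. Here $F$ is fixed and $G$ is the input. For graphs, Alon, Shapira and Sudakov \cite{ASS} settled the non-bipartite case, Gishboliner, Levanzov and Shapira \cite{GLS1} dealt with forests, and Gishboliner and Honest \cite{GH} recently handled all graphs containing a cycle.

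\begin{theorem}[\cite{ASS,GLS1,GH}]\label{thm:graphs}
Let $F$ be a graph. Computing $\ex(G,F)$ is possible in polynomial time if $F$ is a star forest, and is NP-hard otherwise.
\end{theorem}

Alon and Shikhelman \cite{ASh} studied the version in which one maximizes the number of copies of another fixed graph instead of the number of edges; see \cite{CHLMX,GLS3} for recent hardness results on it. The version for hypergraphs was raised by Ailon and Alon \cite{AA}, and the main results on it are the following.

\begin{theorem}[\cite{GLS2}]\label{thm:GLS}
Let $k\geq 3$ and let $F$ be a $k$-graph.
\begin{enumerate}
\item If $F$ is a matching, then $\ex(G,F)$ can be computed in polynomial time.
\item If $F$ is not $k$-partite, then computing $\ex(G,F)$ is NP-hard.
\end{enumerate}
\end{theorem}

Gishboliner, Levanzov and Shapira conjectured that there are no other easy cases.

\begin{conjecture}[\cite{GLS2}]\label{conj:GLS}
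If $k\geq 3$ and the $k$-graph $F$ is not a matching, then computing $\ex(G,F)$ is NP-hard.
\end{conjecture}

As far as we know, only special cases were known for $k$-partite $F$. We prove the conjecture in full. Put $\rem(G,F)=e(G)-\ex(G,F)$, and call $F$ \textit{hard} if it is NP-complete to decide, given $G$ and $t$, whether $\rem(G,F)\leq t$.

\begin{theorem}\label{thm:main}
For every $k\geq 3$, every $k$-graph that is not a matching is hard.
\end{theorem}

Isolated vertices can be added to the input, so we assume throughout that $F$ has none. A vertex of $F$ is \textit{private} if it has degree one, and the \textit{base} of an edge is the set of its non-private vertices. A \textit{sunflower} is a family of at least two edges, every two of which intersect in the same set, its \textit{kernel}. The largest part of the proof concerns hypergraphs that are cyclic in the following sense.

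\begin{theorem}\label{thm:cyclic}
Let $k>j\geq 1$, and let $F$ be a nonempty $k$-graph whose edges are partitioned into classes, called units, so that the following holds.
\begin{enumerate}
\item Each unit is a single edge, or a sunflower whose kernel has more than $j$ vertices and whose other vertices are private.
\item Two distinct units have at most $j$ common vertices.
\item Each unit has more than $j$ vertices that belong to other units.
\end{enumerate}
Then $F$ is hard.
\end{theorem}

We build on two ideas from \cite{ASh}, both with roots in \cite{ASS}. The first is to compare the extremal problem in a large host with a homomorphism version of it in a smaller pattern, by choosing a random transversal copy of the pattern. For dense blow-ups this says nothing when $F$ is $k$-partite, as $F$ is then homomorphic to an edge. We therefore use sparse hosts that locally look like trees of copies of the pattern, obtained from the acyclic groups of Otto \cite{Ot}. In these hosts only special homomorphisms, which we call folds, can occur. The second idea is to surround an instance by \textit{outer edges} that are too numerous to be worth deleting. It drives an induction that reduces Theorem \ref{thm:main} to Theorem \ref{thm:cyclic} and to three explicit families.

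Some further ingredients have precedents. Passing to a smallest retract is the usual core argument, as in \cite{Al}. Reductions that strip off parts of low degree appear in \cite{ASaS,GLS1}. The role of three edges, none of which separates the other two, is that of the triads of \cite{FGIM}. Gadgets made of triangles go back to Holyer \cite{Ho}, and packing sets along graphs of polynomials is a standard device, see \cite{NW}.

Section \ref{sec:aux} contains the definitions and the tools, and Section \ref{sec:mainLemma} constructs the sparse hosts. Theorems \ref{thm:cyclic} and \ref{thm:main} are proved in Sections \ref{sec:cyclic} and \ref{sec:main}, and Section \ref{sec:remarks} lists some remarks and problems.

\section{Acyclic Covers and Auxiliary Results}\label{sec:aux}

\subsection{Three Known Results}

Let $\tau(Q)$ be the vertex cover number of a graph $Q$.

\begin{theorem}[\cite{AK,CC}]\label{thm:VC}
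There is $\gamma_0>0$ such that it is NP-hard, given a cubic graph $Q$ and an integer $t$, to distinguish between $\tau(Q)\leq t$ and $\tau(Q)\geq t+\gamma_0e(Q)$.
\end{theorem}

The \textit{$\ell$-subdivision} of a graph is obtained by replacing each edge by a path with $\ell$ edges. Subdividing an edge twice increases $\tau$ by exactly one. Hence for fixed odd $\ell$, Theorem \ref{thm:VC} holds for $\ell$-subdivisions of cubic graphs, with $\gamma_0/\ell$ in place of $\gamma_0$.

\begin{theorem}[\cite{Ot}]\label{thm:Otto}
For every finite set $E$ and integer $N\geq 3$ there is a finite group $\Gamma$, generated by elements $(a_e)_{e\in E}$ of order two, with the following property. For $\alpha\subseteq E$ let $\Gamma_\alpha=\langle a_e:e\in\alpha\rangle$. If $2\leq n\leq N$ and $(g_i,\alpha_i)_{i\in\mathbb Z_n}$ satisfy $g_{i+1}\in g_i\Gamma_{\alpha_i}$ for all $i$, then for some $i$
\[
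g_i\Gamma_{\alpha_{i-1}\cap\alpha_i}\cap g_{i+1}\Gamma_{\alpha_i\cap\alpha_{i+1}}\neq\emptyset .
\]
\end{theorem}

We use two consequences. The first is the case $n=2$, and the second follows by choosing $g_i\in C_{i-1}\cap C_i$.
\begin{itemize}
\item[(O1)] $\Gamma_\alpha\cap\Gamma_\beta=\Gamma_{\alpha\cap\beta}$ for all $\alpha,\beta\subseteq E$.
\item[(O2)] Let $3\leq n\leq N$ and let $(C_i)_{i\in\mathbb Z_n}$ be left cosets of subgroups of the form $\Gamma_\alpha$. If every two consecutive ones intersect, then some three consecutive ones have a common element.
\end{itemize}

\begin{theorem}[\cite{BFMY}]\label{thm:BFMY}
Let $\mathcal S$ be a finite family of finite sets, and join two points if they lie in a common member. If this graph is chordal and each of its cliques lies in a member, then there is a tree on $\mathcal S$ in which the members containing any given point span a subtree.
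\end{theorem}

\subsection{Systems and Tree Decompositions}\label{sec:systems}

In Subsections \ref{sec:systems}--\ref{sec:gadgets} and in Sections \ref{sec:mainLemma} and \ref{sec:cyclic}, $F$ and $j$ are as in Theorem \ref{thm:cyclic}. We often identify a unit with its vertex set.

\begin{definition}
$\mbox{ }$
\begin{enumerate}
\item A system is a $k$-graph $H$ without isolated vertices, with a coloring $V(H)\to V(F)$ and a partition of its edges into units, each of which is mapped by the coloring isomorphically onto a unit of $F$. A vertex of $H$ is called private if its color is private. We require that two distinct units have at most $j$ common vertices, none of them private. A subsystem is a union of units.
\item A face is either a unit, or a set of at most $j$ non-private vertices of a unit.
\item A projection $X\to H$ is a color preserving map between systems that takes units onto units. A sheet is a subsystem of $X$ that is projected isomorphically onto $H$.
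\end{enumerate}
\end{definition}

Thus $F$ is a system, private vertices have degree one, and the intersection of two faces is a face. A union of systems, every two of which meet in a common face, is a system.

An \textit{embedding} is an injective map that takes edges to edges; it need not preserve colors. Two edges of a system lie in the same unit exactly when they share more than $j$ vertices. So an embedding of systems maps each unit into a unit, and distinct units into distinct units.

A system is \textit{separable} if it has a tree decomposition in which adjacent bags share at most $j$ vertices, every unit lies in a bag, and no bag contains two units. Note that a set of more than $j$ vertices lies in at most one bag. An \textit{obstruction} is a minimal non-separable subsystem of $F$. A family of units is \textit{connected outside} a set $S$ if it is connected under the relation of sharing a vertex that is not in $S$.

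\begin{lemma}\label{lem:sep}
$\mbox{ }$
\begin{enumerate}
\item A system that embeds in a separable system is separable. So is the union of two separable systems that meet in a common face.
\item $F$ is not separable.
\item An obstruction $A$ has at least three units, and for each unit $U$ of $A$ the other units are connected outside $U$. In particular, $A$ is connected outside the intersection $Z(A)$ of all its units.
\end{enumerate}
\end{lemma}

\begin{proof}
For an embedding, pull back the bags. For a union along a unit, merge the two bags that contain it. For a union along a smaller face, join two bags containing it by a tree edge. This proves the first part.

If $F$ were separable, consider the smallest subtree containing the bags of all units. The unit in a leaf of this subtree has at most $j$ vertices in other units, contrary to the assumption on $F$.

A system with at most two units is separable. If the units of $A$ other than $U$ split into two nonempty families with no common vertex outside $U$, then adding $U$ to each gives two proper subsystems that meet in $U$, and $A$ is separable by the first part. The last assertion holds as $Z(A)\subseteq U$ for every $U$, and for any two units there is a third.
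\end{proof}

Let $s$ be the maximum of $|Z(A)|$ over all obstructions $A$. Each $Z(A)$ is a face, and $s\leq j$.

\subsection{Towers and Folds}

The \textit{double} of $H$ along $S\subseteq V(H)$ consists of two copies of $H$ in which the two copies of each vertex of $S$ are identified.

\begin{definition}
A tower over a system $H$ is a sequence $H=H_0,H_1,\dots,H_h$ in which $H_{i+1}$ is the double of $H_i$ along a set $S_i$ of one of the following kinds:
\begin{enumerate}
\item[(i)] a face of $H_i$;
\item[(ii)] the preimage in $H_i$ of a set of at most $s$ non-private vertices of $H_{i'}$, for some $i'\leq i$.
\end{enumerate}
Preimages refer to the natural maps $H_{i+1}\to H_i$. We call $H_h$ the top of the tower. A fold is a map $V(F)\to V(F)$ obtained by composing an embedding of $F$ in the top of a tower over $F$ with the coloring.
\end{definition}

A set of kind (ii) meets each unit in at most $s$ vertices. Hence each $H_i$ is a system and is a union of sheets over $H$.

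A \textit{tree of copies} of $H$ is built from one copy of $H$ by repeatedly taking a new copy and identifying one of its faces with the same face of an earlier copy. Every such tree embeds in the top of a tower over $H$, in a way that commutes with the projections: to add a copy, double everything built so far along the relevant face.

\begin{lemma}\label{lem:extend}
Let $\iota_0:H_0\to H'_0$ be an embedding of systems that takes non-private vertices to non-private vertices. For every tower $H_0,\dots,H_h$ there are a tower $H'_0,\dots,H'_h$ and embeddings $\iota_i:H_i\to H'_i$ that commute with the projections.
\end{lemma}

\begin{proof}
Given $\iota_0,\dots,\iota_i$, it suffices to find a set $S'_i$ of kind (i) or (ii) with $\iota_i^{-1}(S'_i)=S_i$. If $S_i$ is the preimage of $Y\subseteq V(H_{i'})$, take the preimage of $\iota_{i'}(Y)$. If $S_i$ is a face with at most $j$ vertices, take its image. If $S_i$ is a unit, take the unit $U'$ that contains its image. A vertex of $U'$ outside $\iota_i(S_i)$ is not in the kernel of $U'$, so it has degree one. If it were the image of a vertex $v$, then an edge through $v$ would be mapped into $U'$, and hence would belong to the unit $S_i$. This is a contradiction.
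\end{proof}

The next lemma provides our substitute for the core of $F$.

\begin{lemma}\label{lem:retract}
There is a fold $\rho$ such that $B=\rho(F)$ is a non-separable subsystem of $F$, and every fold that maps all edges of $F$ to edges of $B$ restricts to an automorphism of $B$.
\end{lemma}

\begin{proof}
The identity is a fold, and folds are closed under composition. Indeed, let $\varphi$ come from an embedding $\iota$ of $F$ in the top of a tower. As private vertices have degree one, Lemma \ref{lem:extend} applies to $\iota$ and to the tower of another fold $\psi$. It extends the first tower to one that yields $\varphi\psi$.

Choose a fold whose image has as few edges as possible, and let $\rho$ be an idempotent power of it. Then $\rho$ fixes $V(B)$ pointwise. A fold maps each unit injectively into a unit, so a unit with an edge in $B$ is mapped onto itself. Thus $B$ is a subsystem. If $\varphi(F)\subseteq B$, then the image of $\varphi\rho$ is $\varphi(B)\subseteq B$. By minimality $\varphi(B)=B$, and so $\varphi$ is an automorphism of $B$.

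Assume that $B$ is separable, and let $H_0,\dots,H_h$ be a tower that yields $\rho$. Let $H_i^B$ consist of the units of $H_i$ whose color is a unit of $B$. Call a family of units \textit{tight} if it is connected under the relation of sharing more than $s$ vertices. We show by induction that every tight family in $H_i^B$ is separable. This holds for $H_0^B=B$. If $S_i$ is of kind (ii), then a tight family in $H_{i+1}^B$ lies in one copy of $H_i^B$.

Suppose that $S_i$ is a face, and let $S$ be the set of its vertices with color in $V(B)$. Choose a unit $U\supseteq S_i$, and a sheet over $F$ that contains $U$. If $U$ is in $H_i^B$ put $U'=U$. Otherwise let $U'$ be the unit of this sheet that contains $\rho(U)$; then $S\subseteq U\cap U'$, as $\rho$ fixes $V(B)$. In both cases $S$ is a face of $H_i^B$ contained in its unit $U'$, and $H_{i+1}^B$ is the double of $H_i^B$ along $S$. Let $C$ be the maximal tight family in $H_i^B$ containing $U'$. Every unit of $H_i^B$ with more than $s$ vertices in $S$ belongs to $C$. So a tight family that does not lie in one copy is contained in the double of $C$ along $S$, which is separable by Lemma \ref{lem:sep}. This completes the induction.

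Now take an obstruction $A_0$ with $|Z(A_0)|=s$. It is tight by Lemma \ref{lem:sep}. Since $F$ embeds in $H_h^B$, the system $A_0$ embeds in a tight family in $H_h^B$. It is therefore separable, a contradiction.
\end{proof}

Fix $\rho$, $B$ and an obstruction $A\subseteq B$, and put $Z=Z(A)$. Note that $|Z|\leq s$.

\subsection{Locally Acyclic Covers}

\begin{lemma}\label{lem:cover}
Let $H$ be a system, let $N\geq 3$, and let $D\geq2$ be a power of two. There is a finite system $X$ with a projection to $H$, which is the union of a family of sheets with the following properties.
\begin{enumerate}
\item Every unit lies in exactly $D$ sheets, and every two sheets meet in a common face.
\item For each face $S$ of $H$, the sheets can be partitioned into groups of size $D$ so that any two sheets of a group meet exactly in their copy of $S$.
\item For every set $V'$ of at most $N$ vertices there is a tree on the sheets in which, for each $v\in V'$, the sheets containing $v$ span a subtree.
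\end{enumerate}
\end{lemma}

\begin{proof}
First let $D=2$. Apply Theorem \ref{thm:Otto} to the set $E$ of faces of $H$, and let $\alpha(v)$ be the set of faces that contain $v$. For each $g\in\Gamma$ place a copy of $H$ on the vertices $(v,g\Gamma_{\alpha(v)})$, $v\in V(H)$. These are the sheets.

For $g\neq g'$, by (O1) there is a least set $\beta$ with $g^{-1}g'\in\Gamma_\beta$, and it is nonempty. The sheets $g$ and $g'$ share their copy of $v$ exactly when $\beta\subseteq\alpha(v)$. So they meet in their copy of the face $\bigcap_{S\in\beta}S$. This is a unit $U$ only for $\beta=\{U\}$, that is, for $g'=ga_U$. The first two properties follow, the groups being the pairs $\{g,ga_S\}$.

For the third, apply Theorem \ref{thm:BFMY} to the traces of the sheets on $V'$. The sheets containing a vertex $u$ form a coset $C_u$. By (O2), every cycle of length at least four has a chord. Suppose that $R$ is a minimal clique that lies in no sheet, and take distinct $u_1,u_2,u_3\in R$. For $i=1,2,3$, intersect $C_{u_i}$ with all $C_u$, $u\in R\setminus\{u_1,u_2,u_3\}$. The three resulting sets intersect pairwise by minimality, and are cosets of subgroups $\Gamma_\alpha$ by (O1). By (O2) they have a common element, which is a sheet containing $R$. This is a contradiction.

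To pass from $D$ to $2D$, apply the case $D=2$ to $X$, and take all sheets in all copies of $X$. Each unit lies in $2D$ of them. Two sheets in different copies meet inside the common face of these copies. A sheet meets a face in a face, as the latter lies in some sheet. So the first property holds. Given a group in $X$ with common face $S'$, pair the copies of $X$ along $S'$ and unite the two copies of the group in each pair. This gives the second property. For the third, take a tree on the copies of $X$ and a tree on the sheets inside each copy. For any two adjacent copies, join a sheet of one to a sheet of the other, both containing their common face.
\end{proof}

\begin{lemma}\label{lem:lift}
In Lemma \ref{lem:cover}, let $Y\subseteq X$ be a subsystem with $n$ units, where $nv(F)\leq N$. There is a subsystem $Y'\subseteq H$ with at most $(v(F)+1)n$ units, containing the projection of $Y$, such that $Y$ has an embedding in a tree of copies of $Y'$ that commutes with the projections.
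\end{lemma}

\begin{proof}
Take the tree for $V'=V(Y)$. As long as the trace of some sheet on $V'$ is contained in the trace of a neighbor, contract it into that neighbor. The subtree property is preserved, and each unit of $Y$ still lies in a sheet. Root the final tree. Every sheet other than the root has a vertex of $V'$ that is not in its parent, and these vertices are distinct. So the tree has at most $|V'|\leq nv(F)$ edges.

Let $Y'$ consist of the projection of $Y$ and, for each tree edge, a unit containing the projection of the face in which its two sheets meet. Glue copies of $Y'$ along these faces according to the tree. Send $v\in V'$ to its projection, in the copy that corresponds to any sheet containing $v$. This is well defined by the subtree property, and takes units to units. It is injective, since composing it with the natural map of the glued system to $X$ gives the identity.
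\end{proof}

\subsection{Graphs of Gadgets}\label{sec:gadgets}

Let $U_0,\dots,U_{a-1}$ be the units of $A$, let $\ell$ be large, and let $Q_0$ be the $\ell$-subdivision of $K_{10}$. Label each of its subdividing paths $u_0,\dots,u_\ell$ as follows. Put $c(u_i)=U_{i\bmod a}$ for $i\leq\ell-2$ and $c(u_\ell)=U_0$, and give $u_{\ell-1}$ a label different from those of its neighbors. This is possible as $a\geq3$. Adjacent vertices have distinct labels, and every path with $4a$ vertices contains all labels.

Let $Q$ be a graph with a homomorphism to $Q_0$ that is injective on every neighborhood, and pull the labels back to $Q$. We call such a graph, given together with the homomorphism, \textit{labeled}. Define $W(Q)$ by taking a copy $F_g$ of $F$, called a \textit{gadget}, for each $g\in E(Q)$. For each vertex $u$, identify the copies of $c(u)$ in the gadgets of the edges at $u$. In addition, identify all copies of each vertex of $Z$. We denote the resulting set by $Z$ as well, and the copy of $B$ in $F_g$ by $B_g$.

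\begin{lemma}\label{lem:gadgets}
Let $n\geq a$, and let $\ell$ be sufficiently large in terms of $n$ and $F$. The following holds for every labeled graph $Q$.
\begin{enumerate}
\item $W(Q)$ is a system. For each edge of $W(Q)$, the edges of $Q$ whose gadgets contain it have a common vertex.
\item Every subsystem with at most $n$ units has a color preserving embedding in a tree of copies of $F$.
\item The natural projection $W(Q)\to W(Q_0)$ is injective on every subsystem that has at most $n$ units and is connected outside $Z$.
\item Every subsystem that the coloring maps isomorphically onto $A$ lies in one gadget.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $Q$ and $Q_0$ have maximum degree at most $9$ and girth at least $3\ell$, and shorter paths of $Q$ are mapped to paths of $Q_0$. Let $g\ne g'$ and $x\in V(F)\setminus Z$. The copies of $x$ in $F_g$ and $F_{g'}$ coincide exactly when there is a path, with first edge $g$ and last edge $g'$, all of whose inner vertices $u$ satisfy $x\in c(u)$. Such a path has fewer than $4a$ inner vertices, and there is at most one path of this length from $g$ to $g'$. So two gadgets meet in $Z$, or in the intersection of the labels along that path. This is a face, and it is a unit only if $g$ and $g'$ are adjacent. As $Q$ has no triangles, the first part follows.

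Let $Y$ have at most $n$ units. Let $Q'$ consist of all edges whose gadget contains a vertex of $V(Y)\setminus Z$. Their number is bounded independently of $\ell$, so $Q'$ is a forest and $W(Q')$ is a tree of copies of $F$. Each vertex of $Y$ has exactly one preimage in $W(Q')$, and each unit of $Y$ lies in a gadget of $Q'$. This proves the second part.

For the third, suppose that two vertices of the subsystem have the same image. They have the same color $x$, and we may assume that $x\notin Z$ and that they lie in gadgets $F_g\neq F_{g'}$. Then $g$ and $g'$ are joined by a path of length bounded independently of $\ell$. Its image is the only short path between the images of $g$ and $g'$. Hence $x$ belongs to all its inner labels, and the two vertices coincide.

For the last part we may work in $W(Q')$, as above. Since $A$ is connected outside $Z$, its copy is covered by the gadgets of one subtree. Take a minimal such subtree, and suppose it has two pendant edges $g\neq g'$, attached to the rest at $u$ and $u'$. By minimality, $F_g$ contains the copy of a unit of $A$ other than $c(u)$. The vertices of $F_g$ outside $c(u)$ lie in no other gadget of the subtree. By Lemma \ref{lem:sep}, the copy of every unit other than $c(u)$ therefore lies in $F_g$ and in no other gadget of the subtree. The same holds for $g'$ and $c(u')$. A unit different from $c(u)$ and $c(u')$ gives a contradiction.
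\end{proof}

\subsection{Auxiliary Lemmas}

In this subsection $F$ is an arbitrary $k$-graph. To \textit{attach} an outer edge to a set $S$ is to add an edge consisting of $S$ and $k-|S|$ new vertices.

\begin{lemma}\label{lem:prune}
Suppose that the smallest size of a base in $F$ is $r<k$, and let $F'$ consist of the edges with a larger base. If $F'$ is hard then so is $F$.
\end{lemma}

\begin{proof}
Given $G$ and $t$, add $v(F)$ isolated vertices, and then attach $t+e(F)$ outer edges to every $r$-set. Call the result $G^+$. An outer edge has at most $r$ vertices of degree more than one, so in every copy of $F$ the edges of $F'$ lie in $G$. Conversely, suppose a copy of $F'$ in $G$ survives the deletion of $t$ edges of $G^+$. Map the remaining non-private vertices of $F$ to the added vertices, and complete a copy of $F$ with surviving outer edges. Thus $\rem(G^+,F)\leq t$ if and only if $\rem(G,F')\leq t$.
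\end{proof}

\begin{lemma}\label{lem:pieces}
Let $F$ consist of vertex disjoint connected subgraphs $F_1,\dots,F_p$, of which $F_1$ has the most edges, and possibly some further edges, called links. If there are links, assume that for some $1\le j<k$:
\begin{enumerate}
\item the base of every link has size $j$ and is contained in no $V(F_i)$;
\item some edge of $F_1$ has a base of size more than $j$ in $F$, and shares $j$ vertices with every other edge of $F_1$.
\end{enumerate}
If $F_1$ is hard then so is $F$.
\end{lemma}

\begin{proof}
Given $G$ and $t$, put $n=e(F)(t+1)$. Take the disjoint union of $n$ copies of $G$, of $nt+e(F)$ copies of each $F_i\not\cong F_1$, and of $v(F)$ isolated vertices. If there are links, attach $nt+e(F)$ outer edges to each $j$-set that lies in no edge of this union. Call the result $G^+$.

In a copy of $F$, the edge in the second assumption is not outer. Neither are the other edges of $F_1$, since an outer edge shares fewer than $j$ vertices with each edge of the union. As $F_1$ is connected and has the most edges, it lies in a copy of $G$. So $\rem(G,F_1)\leq t$ implies $\rem(G^+,F)\leq nt$.

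If $\rem(G,F_1)>t$, then after $nt$ deletions at least $e(F)$ copies of $G$ still contain $F_1$. Hence $F_1,\dots,F_p$ can be embedded in distinct members of the union. Map the other non-private vertices to the isolated ones. The image of the base of a link lies in no edge of the union, so outer edges complete a copy of $F$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $j\geq2$ and $\eta>0$, let $V_0$ be a set of size $h\geq j-1$, and let $\chi:V_0\to[h]$. There are an integer $L$ and a family $\Lambda$ of injections $V_0\to[h]\times[L]$ with first coordinate $\chi$, such that:
\begin{enumerate}
\item the images of two members of $\Lambda$ have fewer than $j$ common points;
\item for every $E\subseteq\prod_{i=1}^{j-1}(\{i\}\times[L])$ with $|E|\geq\eta L^{j-1}$, some $\lambda\in\Lambda$ maps every $(j-1)$-set $Y\subseteq V_0$ with $\chi(Y)=[j-1]$ to a member of $E$.
\end{enumerate}
\end{lemma}

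\begin{proof}
Put $\xi=\eta^{h^{j-1}}/3$, and let $L$ be large. Choose the second coordinates of $\lambda$ independently and uniformly. Applying Jensen's inequality once for each of the $j-1$ factors, as in \cite{Er}, shows that $\lambda$ satisfies the condition for a given $E$ with probability at least $3\xi$. It does so and is injective with probability at least $2\xi$.

Take $n=\lceil 8/\xi\rceil L^{j-1}$ independent maps. By the Chernoff bound, the probability that for some $E$ fewer than $\xi n$ of them are injective and satisfy the condition is at most $2^{L^{j-1}}e^{-\xi n/4}=o(1)$. The expected number of pairs whose images share at least $j$ points is $O(n^2L^{-j})=o(n)$. So for some choice we can discard all maps in such pairs, and all maps that are not injective, and still keep a suitable map for every $E$.
\end{proof}

\section{The Main Lemma}\label{sec:mainLemma}

We return to the setting of Theorem \ref{thm:cyclic}. We replace $W(Q)$ by a host made of many transversal copies of it. In this host every copy of $F$ comes from a fold, while a copy of $B$ that survives in a positive fraction of the transversal copies forces a copy of $F$.

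\begin{lemma}\label{lem:main}
For every sufficiently large $\ell$ and every $\gamma>0$ there are integers $m,\Delta$ and a polynomial time algorithm with the following behavior. Given a labeled graph $Q$, it constructs a system $G$ with a projection to $W(Q)$, which is the union of $m$ sheets, so that:
\begin{enumerate}
\item every unit of $G$ lies in exactly $\Delta$ of the sheets;
\item for every $g\in E(Q)$, the copies of $B_g$ in any $\gamma m$ or more of the sheets together contain a copy of $F$;
\item for every embedding of $F$ in $G$, its composition with the coloring is a fold.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=H_0,\dots,H_h$ be a tower that yields $\rho$. Put $n=e(F)(v(F)+1)^h$ and $N=nv(F)$, and let $\ell$ be large enough for Lemma \ref{lem:gadgets}. None of these depends on $\gamma$. Put $\delta_i=\gamma2^{i-h}$.

We define systems $X_0=W(Q_0),X_1,\dots,X_h$, where $X_{i+1}$ is a union of sheets over $X_i$. Let $R_i$ be the number of sequences of maps $V(H_l)\to V(X_l)$, $0\le l\leq i$, and let $D_i>R_i/\delta_i$ be a power of two.

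If step $i$ of the tower is of kind (i), obtain $X_{i+1}$ from $X_i$ by Lemma \ref{lem:cover}, with $N$ and $D_i$.

If it is of kind (ii), with index $i'$, let $\mathcal Y$ be the family of all sets of at most $s$ non-private vertices of $X_{i'}$. For each member of $\mathcal Y$ in turn, double $\log_2D_i$ times along its preimage. The sheets of the resulting system $X_{i+1}$ are indexed by $[D_i]^{\mathcal Y}$. The copies of $v$ in two sheets coincide exactly when every coordinate in which the indices differ contains the projection of $v$ to $X_{i'}$. So each unit lies in one sheet. Moreover, varying one coordinate $Y\in\mathcal Y$ partitions the sheets into groups of size $D_i$, such that any two in a group meet exactly in the preimage of $Y$.

The system $X_h$ does not depend on $Q$. Taking sheets of sheets, it is the union of $m$ sheets over $X_0$, and each unit lies in the same number $\Delta$ of them. Write $\bar w$ for the image in $X_0$ of a vertex $w$ of $W(Q)$, and view each of the $m$ sheets as a map $\sigma:X_0\to X_h$. For each $\sigma$, place a copy of $W(Q)$ on the vertices $(w,\sigma(\bar w))$. Let $G$ be the union of these copies. Two distinct units of $G$ have distinct projections to $W(Q)$ or to $X_h$. Hence $G$ is a system, and it has the first property.

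\textbf{The second property.} Let $\bar g$ be the image of $g$ in $Q_0$. We prove the following by induction on $i$. If $\mathcal A$ contains at least a $\delta_i$ fraction of the sheets of $X_i$ over $X_0$, then there are color preserving embeddings $\iota_l:H_l\to X_l$, $l\leq i$, that commute with the projections, such that $\iota_0(F)=F_{\bar g}$ and every unit of $\iota_i(H_i)$ lies in a member of $\mathcal A$.

This is clear for $i=0$. If $\mathcal A$ has density at least $\delta_{i+1}=2\delta_i$ in $X_{i+1}$, then it has density at least $\delta_i$ in at least a $\delta_i$ fraction of the copies of $X_i$. Each of these yields a sequence $\iota_0,\dots,\iota_i$. So more than a $1/D_i$ fraction of all copies yield the same sequence. If $S_i$ is a face, consider the groups for the face $\iota_i(S_i)$. If it is the preimage of $Y\subseteq V(H_{i'})$, consider the groups for $\iota_{i'}(Y)$. Some group contains two copies with this sequence. Their two copies of $\iota_i(H_i)$ meet exactly in $\iota_i(S_i)$, and so they define $\iota_{i+1}$.

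For $i=h$, the system $\iota_h(H_h)$ lies over $F_{\bar g}$. Send each of its vertices $x$ to $(w,x)$, where $w$ is the vertex of $F_g$ with the color of $x$. This embeds $H_h$ in the union of the copies of $F_g$ in the given sheets. Since $H_h$ contains a copy of $F$ whose edges are all colored by edges of $B$, the second property follows.

\textbf{The third property.} Let $Y$ consist of the at most $e(F)$ units of $G$ that contain the edges of a copy of $F$. It suffices to find a color preserving embedding of $Y$ in the top of a tower over $F$.

Let $Y_h$ be the projection of $Y$ to $X_h$. Define $Y_i\subseteq X_i$ for $i=h-1,\dots,0$ as follows. At a step of kind (i) apply Lemma \ref{lem:lift} to $Y_{i+1}$, and at a step of kind (ii) take the projection of $Y_{i+1}$. Each $Y_i$ has at most $n$ units and contains the projection of $Y_{i+1}$.

We now build a tower over $F$, together with color preserving embeddings $\kappa_0,\dots,\kappa_h$ of $Y_0,\dots,Y_h$ in some of its members, which commute with the projections. The second part of Lemma \ref{lem:gadgets} gives $\kappa_0$. Suppose that $\kappa_i$ maps $Y_i$ to the current top. At a step of kind (i), $Y_{i+1}$ embeds in the top of a tower over $Y_i$, and Lemma \ref{lem:extend} applied to $\kappa_i$ gives $\kappa_{i+1}$. At a step of kind (ii), perform on the current top the doublings that define $X_{i+1}$, with each $Y'\in\mathcal Y$ replaced by $\kappa_{i'}(Y'\cap V(Y_{i'}))$. Two copies of $\kappa_i(v)$ coincide exactly when the corresponding copies of $v$ do, and this gives $\kappa_{i+1}$.

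Finally, split the units of $Y$ into the classes that are connected through vertices with color outside $Z$. By the third part of Lemma \ref{lem:gadgets}, each class projects injectively to $X_h$. Distinct classes share only vertices with color in $Z$, and such vertices of $G$ are determined by their projection to $X_h$. Double the top $e(F)$ more times along the preimage of $Z\subseteq V(F)$, which is allowed as $|Z|\leq s$. Mapping each class by $\kappa_h$ into its own copy of the former top gives the required embedding of $Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

Fix a large odd $\ell$ and put $\gamma=\gamma_0/\ell$. Let $Q$ be the $\ell$-subdivision of a cubic graph. Greedily color the cubic graph with ten colors so that vertices at distance at most two get distinct colors. This makes $Q$ a labeled graph. Let $G$ be given by Lemma \ref{lem:main}, and let $G^B$ consist of its edges whose color is an edge of $B$. Every edge of $W(Q)$ has exactly $m/\Delta$ edges of $G$ above it. By Theorem \ref{thm:VC} it suffices to show that
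\begin{align}
\tau(Q)\leq t\quad&\Longrightarrow\quad\rem(G^B,F)\leq tm/\Delta,\label{eq:yes}\\
\tau(Q)\geq t+\gamma e(Q)\quad&\Longrightarrow\quad\rem(G^B,F)>tm/\Delta.\label{eq:no}
\end{align}

Let $C$ be a vertex cover with $|C|\leq t$. For each $u\in C$ mark one edge in the copy of $c(u)$ shared by the gadgets at $u$, and delete all edges of $G^B$ above the marked ones. Suppose that $\iota$ embeds $F$ in what remains. Its composition $\varphi$ with the coloring is a fold into $B$, so by Lemma \ref{lem:retract} it is an automorphism of $B$. Apply $(\varphi|_B)^{-1}$, then $\iota$, and then the projection to $W(Q)$. This map preserves colors, takes the units of $B$ onto units, and uses no marked edge. By the last part of Lemma \ref{lem:gadgets}, the image of $A$ is the copy of $A$ in some gadget $F_g$. But $g$ has an end in $C$, so that copy contains a marked edge. This proves (\ref{eq:yes}).

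For (\ref{eq:no}), delete at most $tm/\Delta$ edges of $G^B$, and choose one of the $m$ sheets uniformly at random. The expected number of edges it has lost is at most $t$. Call $g$ \textit{intact} if the copy of $B_g$ in this sheet has lost no edge. By the first part of Lemma \ref{lem:gadgets}, $Q$ can be covered by one vertex for each lost edge and one for each intact $g$. So the expected number of intact edges of $Q$ is at least $\tau(Q)-t\geq\gamma e(Q)$. Hence some $g$ is intact in at least $\gamma m$ sheets, and by Lemma \ref{lem:main} a copy of $F$ survives. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The problem is clearly in NP. We prove hardness by induction on $e(F)$. By Lemma \ref{lem:pieces}, with no links, we may assume that $F$ is connected. Let $j\geq 1$ be the largest size of the intersection of two edges. If every base has more than $j$ vertices, then Theorem \ref{thm:cyclic} applies with single edges as units. So let the smallest size of a base be $r\leq j$. By Lemma \ref{lem:prune} and induction, we may assume that the edges with a larger base form a matching. Two edges sharing $j$ vertices cannot both be in this matching, so $r=j$.

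Call an edge \textit{small} if its base has size $j$, and \textit{big} otherwise. The big edges are pairwise disjoint.

\textbf{Case 1: the base of some small edge lies in a big edge.} Each big edge, together with the small edges whose bases it contains, forms a connected subgraph. These subgraphs are vertex disjoint, and the remaining edges are links as in Lemma \ref{lem:pieces}. The largest of these subgraphs has at least two edges, so by induction we may assume that it is all of $F$. Thus $F$ consists of a big edge $e$ and of small edges with bases in $e$. Let $\mathcal J$ be the set of these bases. As $e$ is big, there are distinct $S,S'\in\mathcal J$. Let $a\geq1$ be the minimum number of small edges with base $\pi(S)$, over all permutations $\pi$ of $e$ that preserve $\mathcal J$. Put $d=e(F)$.

Given a graph $Q$ and an integer $t$, put $n=2d+t+1$ and $t^*=ne(Q)+t$. Define a bipartite graph $R$, some of whose vertices are called \textit{heavy}. Each $v\in V(Q)$ is a right vertex, and has a heavy left neighbor of its own. For each $vv'\in E(Q)$ there are $n$ left vertices, called its \textit{clients}. Each client is adjacent to $v$, to $v'$, and to $a-1$ heavy right vertices of its own.

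For each edge $uv$ of $R$, with $u$ on the left, take a copy $e_{uv}$ of $e$. Identify the copies of $S$ in the edges with the same $u$, the copies of $S'$ in the edges with the same $v$, and all copies of $S\cap S'$. Attach $t^*+d$ outer edges to each copy of each member of $\mathcal J\setminus\{S,S'\}$, and to the copy of $S$ or $S'$ that belongs to each heavy vertex. Call the result $G$. We claim that $\rem(G,F)\leq t^*$ if and only if $\tau(Q)\leq t$.

In a copy of $F$ the role of $e$ is played by some $e_{uv}$, which we call its center. The only $j$-subsets of $e_{uv}$ that can lie in other edges are the copies of members of $\mathcal J$. So the copy of $F$ induces a permutation of $e$ that preserves $\mathcal J$. Also, the edges that meet $e_{uv}$ in $j$ vertices are pairwise disjoint outside it. Hence the following holds after at most $t^*$ deletions, where degrees refer to what remains of $R$.
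\begin{itemize}
\item If $u$ is not heavy and has degree at most $a$, or if $v$ is not heavy and has degree one, then $e_{uv}$ is not a center.
\item If $u$ is heavy or has degree more than $a$, and $v$ has degree more than $d$, then $e_{uv}$ is a center, unless it was deleted.
\end{itemize}

Let $C$ be a vertex cover of size at most $t$. At each client keep one edge to $C$ and delete its other edge to $V(Q)$. At each $v\in C$ delete the edge to its heavy neighbor. These are at most $t^*$ deletions, and no center remains.

Conversely, suppose that at most $t^*$ deletions make $G$ free of $F$. Let $C$ be the set of vertices of $Q$ whose remaining degree exceeds $d$. Each of them has lost the edge to its heavy neighbor. If an edge of $Q$ meets $C$, then each of its $n$ clients has lost an edge. If it does not, its clients have lost at least $2n-2d=n+t+1$ edges. So $C$ is a vertex cover and $|C|\leq t$. This settles Case 1.

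From now on no base of a small edge lies in a big edge. So two edges that share $j$ vertices are small and have the same base. A \textit{bundle} is a maximal family of at least two edges with a common base; it is a sunflower with this base as kernel. Let $\mu\geq2$ be the largest size of a bundle. A bundle is \textit{open} if some vertex of its kernel lies in no edge outside the bundle.

\textbf{Case 2: $j=1$.} As $F$ is connected, it is a sunflower with $\mu$ edges and a kernel of size one. Given a cubic graph $Q$, take $E(Q)$ as a vertex set. For each vertex of $Q$ attach an edge to the set of its three edges, which is possible as $k\geq3$. Then attach $\mu-2$ edges to each element of $E(Q)$. The resulting $k$-graph $G$ has exactly one copy of $F$ for each edge of $Q$. The copies containing any given edge of $G$ belong to edges of $Q$ with a common vertex, and every vertex of $Q$ has an edge of $G$ that lies in all three of its copies. So $\rem(G,F)=\tau(Q)$.

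\textbf{Case 3: $j\geq2$ and no bundle is open.} Take as units the bundles and the remaining single edges. Two units share at most $j-1$ vertices, and each has at least $j$ vertices in other units. Theorem \ref{thm:cyclic} applies, with $j-1$ in place of $j$.

\textbf{Case 4: $j\geq 2$ and some bundle is open.} Write the kernel of each open bundle $\beta$ as $Y_\beta\cup\{x_\beta\}$, where $|Y_\beta|=j-1$ and $x_\beta$ lies in no edge outside $\beta$. To attach an \textit{outer bundle} of size $p$ to a $(j-1)$-set $Y$ is to add a new vertex $x$ and to attach $p$ edges to $Y\cup\{x\}$.

Let $M$ consist of the edges that are in no open bundle. If $M$ is hard then so is $F$. Indeed, proceed as in Lemma \ref{lem:prune}, attaching $t+e(F)$ outer bundles of size $\mu$ to every $(j-1)$-set. A copy of $M$ that survives $t$ deletions extends to a copy of $F$. On the other hand, if an edge $f$ of $F$ is mapped into an outer bundle, then its base is mapped onto $Y\cup\{x\}$. All edges of $F$ through the preimage of $x$ contain this base, so $f$ is in an open bundle. Thus every copy of $F$ has $M$ inside the original hypergraph.

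By induction we may therefore assume that $M$ is a matching, possibly empty. In particular all bundles are open. Call those of size $\mu$ \textit{full}.

\textit{The template.} Let $V_0=V(M)\cup\bigcup_\beta Y_\beta$ and $h=|V_0|$. Call a $(j-1)$-graph on $[h]$ \textit{rich} if some map $V_0\to[h]$ takes $Y_\beta$ onto an edge for every full $\beta$. The complete one is rich and the empty one is not. So, after renaming the points, there is a $(j-1)$-graph $T$ that is not rich but becomes rich when the edge $[j-1]$ is added. Let $\chi:V_0\to[h]$ be a map that shows this. Put $\gamma=\gamma_0/5$, and take $L$ and $\Lambda$ from Lemma \ref{lem:random} with $\eta=\gamma/4$. Let $M^*$ be the $k$-graph on $[h]\times[L]$ formed by the images of $M$ under all $\lambda\in\Lambda$. Any two of its edges share fewer than $j$ vertices.

\textit{The instance.} Let $Q$ be the $5$-subdivision of a cubic graph. Assign pairwise disjoint triples of points to the vertices of the cubic graph, and match the three pairs in each triple with the three edges at that vertex. For an edge whose two pairs are $p_1p_2$ and $p_5p_6$, take new points $p_3,p_4$, and assign the triples $p_ip_{i+1}p_{i+2}$, $1\leq i\leq4$, to its four subdividing vertices. Two triples share two points exactly when their vertices are adjacent in $Q$.

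Add points $z_1,\dots,z_{j-2}$. The \textit{site} of an edge $g$ of $Q$ consists of these points and the two points common to the triples of its ends. Define a $k$-graph $J$ by attaching one edge to the union of $\{z_1,\dots,z_{j-2}\}$ with each triple, and $\mu-2$ edges to each site. Each site is the kernel of a sunflower formed by the $\mu$ edges that contain it, and every other $j$-set lies in at most one edge. The sites inside an edge of $J$ belong to edges of $Q$ with a common vertex.

\textit{The host.} Add further points $z_j,\dots,z_h$, and let $P=(V(J)\cup\{z_j,\dots,z_h\})\times[L]$. Give $(z_i,l)$ the \textit{index} $i$, and give $(y,l)$ the index $j-1$ if $y$ is a point of a triple. Given $t$, let
\[
b=\lceil 2v(F)/\gamma\rceil,\qquad b'=\lceil 4tbL^{j-1}/\gamma\rceil+1 .
\]
Make a list of $k$-graphs on subsets of $P$, as follows.
\begin{itemize}
\item For each $(l_1,\dots,l_{j-1})\in[L]^{j-1}$, list $b$ times the copy of $J$ in which $z_i$ is replaced by $(z_i,l_i)$ and every other vertex $w$ by $(w,l_{j-1})$.
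\item For each point $y$ of a triple, list $b'$ times the copy $M^*_y$ of $M^*$ on $\{z_1,\dots,z_{j-2},y,z_j,\dots,z_h\}\times[L]$, where this set is identified with $[h]\times[L]$ by the indices.
\end{itemize}
Choose a prime $q$ of polynomial size that exceeds both $|P|$ and the length of the list. View $P$ as a subset of $\mathbb F_q$, and label the entries of the list by distinct elements of $\mathbb F_q$. For each entry, and each polynomial $f$ of degree at most $j-1$ whose coefficient of degree $j-1$ is the label of the entry, place a copy of the entry in $P\times\mathbb F_q$ by the map $p\mapsto(p,f(p))$. Any two of these copies share at most $j-1$ vertices. There are $bL^{j-1}q^{j-1}$ copies of $J$, and we put $t^*=tbL^{j-1}q^{j-1}$.

A vertex $(p,x)$ has the index of $p$, if $p$ has one. To every $(j-1)$-subset of $P\times\mathbb F_q$ attach $t^*+e(F)$ outer bundles of size $\mu-1$. If its indices form an edge of $T$, attach also $t^*+e(F)$ outer bundles of size $\mu$. The resulting $k$-graph $G$ is constructed in polynomial time. By Theorem \ref{thm:VC}, the next two statements complete the proof.

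\textit{If $\tau(Q)\leq t$ then $\rem(G,F)\leq t^*$.} In every copy of $J$, delete the edges of the triples of a minimum vertex cover. Now the only $j$-sets that lie in $\mu$ edges are the kernels $Y\cup\{x\}$ of the outer bundles of size $\mu$. Suppose a copy of $F$ remains, and let $\beta$ be a full bundle. Its kernel is mapped onto such a set $Y\cup\{x\}$. Let $Y'_\beta\subseteq Y_\beta$ be the set of kernel vertices that lie in an edge outside $\beta$. Every edge of $G$ through $x$ contains $Y\cup\{x\}$, so $Y'_\beta$ is mapped into $Y$. Taking indices, we get one map that sends each $Y'_\beta$ injectively into an edge of $T$. The vertices of $Y_\beta\setminus Y'_\beta$ belong to no other bundle, so this map can be extended to send each $Y_\beta$ onto that edge. Then $T$ is rich, a contradiction.

\textit{If $\tau(Q)\geq t+\gamma e(Q)$ then $\rem(G,F)>t^*$.} Delete at most $t^*$ edges. A random copy of $J$ has lost at most $t$ edges in expectation. As in Section \ref{sec:cyclic}, there is a site $\{z_1,\dots,z_{j-2},y,y'\}$ whose sunflower is intact in at least a $\gamma$ fraction of the copies of $J$.

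Call the image of $(z_1,\dots,z_{j-2},y)$ in a copy of $J$ its \textit{anchor}. By interpolation, each of the $(Lq)^{j-1}$ possible anchors belongs to exactly $b$ copies. An anchor is \textit{good} if the sunflower is intact in at least $v(F)$ of them. The fraction of good anchors is at least $\gamma-v(F)/b\geq\gamma/2$.

The vertex set of a copy of $M^*_y$ contains $L^{j-1}$ anchors, and a random anchor in a random copy is uniformly distributed. So in at least a $\gamma/4$ fraction of these copies, at least a $\gamma/4$ fraction of the anchors are good. The fraction of copies of $M^*_y$ that have lost an edge is at most $t^*/(b'q^{j-1})<\gamma/4$. Hence some copy is intact and has at least $\gamma L^{j-1}/4$ good anchors.

By Lemma \ref{lem:random} there is an injection of $V_0$ into this copy, with indices given by $\chi$, that takes $M$ to surviving edges and takes every $Y_\beta$ with $\chi(Y_\beta)=[j-1]$ to a good anchor. We add the bundles one at a time. If $\beta$ is not full, or if $\chi(Y_\beta)$ is an edge of $T$, use a fresh intact outer bundle. Otherwise $Y_\beta$ is mapped to a good anchor. The copies of $J$ with this anchor are pairwise disjoint outside it, and fewer than $v(F)$ vertices have been used so far. So one of the intact sunflowers at this anchor contains no used vertex outside the anchor, and it can serve as $\beta$. We obtain a copy of $F$, as required. \qed

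\section{Concluding remarks and open questions}\label{sec:remarks}

\subsection{The case of graphs}

Theorem \ref{thm:cyclic} and Lemma \ref{lem:prune} hold also for $k=2$. Repeatedly removing edges with an end of degree one turns a graph with a cycle into a graph of minimum degree at least two, to which Theorem \ref{thm:cyclic} applies with $j=1$. So the argument also recovers the theorem of Gishboliner and Honest \cite{GH}.

The difference between Theorems \ref{thm:graphs} and \ref{thm:main} comes from Case 2 of Section \ref{sec:main}. There an edge has to take part in three degree constraints, and an edge of a graph can take part in only two. Together with Theorem \ref{thm:graphs} and the first part of Theorem \ref{thm:GLS}, our result determines the complexity of computing $\ex(G,F)$ for every uniform hypergraph $F$.

\subsection{Approximation and forbidden families}

We have considered only exact computation and a single forbidden hypergraph. The following questions remain.

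\begin{enumerate}
\item Let $F$ be a $k$-partite $k$-graph that is not a matching. What is the smallest additive error to which $\ex(G,F)$ can be approximated in polynomial time on inputs with $n$ vertices? By \cite{Er}, an error of $O(n^{k-\delta})$ is trivially attainable for some $\delta=\delta(F)>0$.
\item For which finite families of $k$-graphs can the largest subgraph that avoids all their members be found in polynomial time?
\end{enumerate}

\end{document}
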